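\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Are}{\mathcal{A}^{\mathrm{re}}}

\title{A short proof of a high-dimensional central limit theorem\\ for hyperrectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koike [\textit{Jpn. J. Stat. Data Sci.} \textbf{4} (2021) 257--297] bounded the error of the Gaussian approximation over hyperrectangles for a sum of $n$ independent random vectors in $\R^d$. His bound allows singular covariance matrices and, in the standard setting, vanishes when $(\log d)^5/n\to0$. We give a short, self-contained proof of this theorem under both of its moment conditions. The problem is reduced to the single test function $\log(1+\sum_je^{x_j})$. For this function we prove a trapezoid inequality that holds for increments of any size and whose remainder involves only the gradients at the two endpoints. As a result, the proof uses no derivative of order higher than two, no stability estimate for derivatives, no Lindeberg replacement and no Stein kernel.
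\end{abstract}

\section{Introduction}

Consider independent centered random vectors $X_1,\dots,X_n$ in $\R^d$ with finite second moments. Put $S_n^X:=n^{-1/2}\sum_{i=1}^nX_i$, and let $Z_n^X$ be a centered Gaussian vector with the same covariance matrix. We are concerned with
\[
\rho_n(\Are):=\sup_{A\in\Are}\left|P(S_n^X\in A)-P(Z_n^X\in A)\right|,
\]
where $\Are$ is the family of hyperrectangles $\{x\in\R^d:a_j\le x_j\le b_j\text{ for all }j\}$, infinite endpoints being allowed.

Chernozhukov, Chetverikov and Kato \cite{CCK2013,CCK2017} discovered that this distance can be small when $d$ is far larger than $n$. For sub-exponential coordinates with variances bounded away from zero, the bound in \cite{CCK2017} is of order $(\log^7(dn)/n)^{1/6}$. Koike \cite{Koike2021} lowered the power of the logarithm from $7$ to $5$. He deduced this from a more precise theorem, in which the anti-concentration of $Z_n^X$ enters as a separate factor. His proof compares $S_n^X$ with a multiplier version that has the same first three moments, by the randomized Lindeberg method of Deng and Zhang \cite{DZ2020}. It then compares the multiplier version with $Z_n^X$ by means of a Stein kernel.

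Faster rates have since been found, still with no restriction on the correlations. Up to logarithmic factors and for light tails, the rate $n^{-1/4}$ was reached by Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK2022} and $n^{-1/3}$ by Gao and Zhang \cite{GZ2026}. The rate $n^{-1/2}$ was reached by Lopes and Masini \cite{LM2026} and by the authors of \cite{CCKK2022} in \cite{CCKK2026}. These gains rest on estimates that localize derivatives near the boundary of the hyperrectangle, and the last three also require a study of the geometry of Gaussian measures.

The present paper does not compete with these rates. Its purpose is to show that Koike's theorem, in its full form, follows from two elementary properties of the function
\begin{equation}\label{eq:F}
F(x):=\log\Bigl(1+\sum_{j=1}^me^{x_j}\Bigr),\qquad x\in\R^m.
\end{equation}
First, a difference quotient of $F$ is already a smoothed indicator of an orthant, so $F$ need not be composed with a cutoff function. Second, the error of the trapezoid rule for the Hessian of $F$ along a segment is of fourth order, and it can be bounded using only the gradient of $F$ at the two ends. A single Gaussian interpolation turns these facts into the theorem.

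Section \ref{sec:main} states the theorem and compares the proof with earlier ones. Section \ref{sec:lemma} proves a fundamental lemma, from which Section \ref{sec:proofs} derives the theorem.

\section*{Notation}

As in \cite{Koike2021}, we take $d,n\ge3$. The $j$-th coordinate of $X_i$ is $X_{ij}$. Inequalities between vectors are coordinatewise, and a scalar added to a vector is added to each coordinate. We write $\|x\|_{\ell_\infty}:=\max_j|x_j|$ for vectors and $\langle A,B\rangle:=\sum_{j,k}A_{jk}B_{jk}$ for matrices. For a random variable $\zeta$, we put $\|\zeta\|_q:=(\E|\zeta|^q)^{1/q}$ and $\|\zeta\|_{\psi_1}:=\inf\{c>0:\E e^{|\zeta|/c}\le2\}$. The symbol $\lesssim$ denotes inequality up to a universal constant factor.

\section{Main result}\label{sec:main}

\begin{definition}
The anti-concentration constant of $Z_n^X$ is
\[
\Theta_X:=\sup_{\ve>0}\,\sup_{y\in\R^d}\ \frac1\ve\,P\Bigl(0\le\max_{1\le j\le d}(Z^X_{n,j}-y_j)\le\ve\Bigr).
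\]
\end{definition}

It is positive, because $\max_jZ^X_{n,j}$ lies in some unit interval with positive probability. The following is Theorem 2.1 of \cite{Koike2021}. There the constant in part (b) is allowed to depend on $q$.

\begin{theorem}\label{thm:main}
Suppose that $\Theta_X<\infty$ and that $\max_jn^{-1}\sum_{i=1}^n\E X_{ij}^4\le B_n^2$ for some $B_n\geq1$. Put $\delta_{n,1}:=B_n^2(\log d)^3/n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\|X_{ij}\|_{\psi_1}\le B_n$ for all $i$ and $j$, then
\[
\rho_n(\Are)\lesssim\Theta_X^{2/3}\bigl(\delta_{n,1}^{1/6}+\delta_{n,2}^{1/3}\bigr),\qquad
\delta_{n,2}:=\frac{B_n^2(\log d)^2(\log n)^2}{n}.
\]
\item If $q\in(2,\infty)$, $D_n\geq1$ and $\|\max_j|X_{ij}|\|_q\le D_n$ for all $i$, then
\[
\rho_n(\Are)\lesssim\Theta_X^{2/3}\bigl(\delta_{n,1}^{1/6}+\delta_{n,2}(q)^{1/3}\bigr),\qquad
\delta_{n,2}(q):=\frac{D_n^2(\log d)^{2-2/q}}{n^{1-2/q}}.
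\]
\end{enumerate}
\end{theorem}

\begin{rmk}
If every coordinate of $Z_n^X$ has standard deviation at least $\underline\sigma>0$, Nazarov's inequality \cite{CCKnazarov} gives $\Theta_X\le(\sqrt{2\log d}+2)/\underline\sigma$. So when $B_n$ and $1/\underline\sigma$ stay bounded, the bound in (a) vanishes as soon as $(\log d)^5/n\to0$. Nazarov's inequality is not used in the proof of the theorem.
\end{rmk}

\subsection{Comparison with earlier proofs}

The closest argument we know of is the one for Lemma A.1 of \cite{CCKK2022}, together with its streamlined version in \cite{CCKK2026}. The latter is used there under polynomial moment conditions, where it gives a sharper bound than Theorem \ref{thm:main}(b). As described in \cite[Section 1.4]{CCKK2026}, it combines a logistic approximation of the indicator with Slepian's interpolation. Each summand is exchanged with an independent copy, a trapezoidal Taylor identity yields a fourth-order remainder, and the large increments are estimated separately. The use of exchangeability to remove the third-order term in the multivariate setting appears earlier in Fang and Koike \cite{FK2022}. We follow this outline and claim no credit for it.

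The simplification lies in the remainder. Taylor's formula evaluates fourth derivatives at intermediate points, which differ from one summand to the next. To obtain $\max_j\sum_i$ rather than $\sum_i\max_j$ in the final bound, one has to move these points to a common one. The usual way is to build majorants of the derivatives, to bound their sums, and to show that they are stable under small shifts; see \cite[Lemma 4.3]{Koike2021}. Since stability fails for large shifts, the increments must also be split according to their size.

Lemma \ref{lem:trap} below replaces all of these steps. Its remainder involves only the two endpoints, which have the same law, and it holds for every increment. Hence our fundamental lemma needs no boundedness and has no tail term, and the smoothing scale can be chosen without regard to the truncation level. Both parts of the theorem then follow from one estimate. To our knowledge, this inequality and the reduction in Lemma \ref{lem:smooth} have not been used for this problem before.

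Several other ingredients are borrowed. Interpolation for the log-sum-exp function is standard in spin glass theory; see Carmona and Hu \cite{CH2006} and Chatterjee \cite{Chatterjee2005}. The identity \eqref{eq:tanh} is known from the study of fluctuation relations in statistical physics; see Merhav and Kafri \cite{MK2010}. The noise in Lemma \ref{lem:smooth} is built from the multivariate logistic law \cite{MA1973}, and it is removed by the classical smoothing argument; see \cite[Section 11]{BR1976} and \cite[Lemma 2.4]{FK2021}. The doubling of coordinates and the two truncation levels in Section \ref{sec:proofs} are as in \cite{Koike2021}. Apart from Gaussian integration by parts and textbook inequalities, everything we use is proved below.

\section{Fundamental lemma}\label{sec:lemma}

In this section $\xi_1,\dots,\xi_n$ are independent centered random vectors in $\R^m$ with finite fourth moments, and $S:=\sum_i\xi_i$. Let $(\xi_i')_{i=1}^n$ be an independent copy of $(\xi_i)_{i=1}^n$ and put $\eta_i:=\xi_i-\xi_i'$. Let $Z$ be a centered Gaussian vector in $\R^m$, independent of all these. Its covariance matrix $\mathfrak C$ may be singular and may differ from that of $S$. We assume that, for some $\theta<\infty$,
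\begin{equation}\label{eq:anti}
P(Z\le y+u)-P(Z\le y)\le\theta u\qquad\text{for all }y\in\R^m,\ u>0.
\end{equation}
Put $L:=\log(8m)$, $\varrho:=\sup_{y\in\R^m}|P(S\le y)-P(Z\le y)|$ and
\[
\Delta_1:=\E\max_{j,k}\Bigl|\frac12\sum_{i=1}^n\eta_{ij}\eta_{ik}-\mathfrak C_{jk}\Bigr|,\qquad
\Delta_2:=\E\max_j\sum_{i=1}^n\eta_{ij}^4.
\]

\begin{lemma}\label{lem:fund}
For every $\ve>0$,
\[
\varrho\le8\theta\ve+\frac{4L\Delta_1}{\ve^2}+\frac{L^3\Delta_2}{\ve^4}.
\]
\end{lemma}

The proof has two steps. We reduce $\varrho$ to expectations of the function $F$ in \eqref{eq:F}, and then compare these expectations by interpolation.

\subsection{Smoothing}

\begin{lemma}\label{lem:smooth}
Let $\ve>0$, $\beta:=L/\ve$ and $a:=\sup_{z\in\R^m}|\E F(\beta S+z)-\E F(\beta Z+z)|$. Then $\varrho\le8\theta\ve+4a/L$.
\end{lemma}

\begin{proof}
Take standard exponential variables $\tau_0,\dots,\tau_m$ and a uniform variable $U$ on $[0,L]$, independent of each other and of $(S,Z)$. Define a random vector $N$ by
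\[
N_j:=\beta^{-1}\{\log(\tau_0/\tau_j)+U\},\qquad j=1,\dots,m.
\]
Since $P(|\log(\tau_0/\tau_j)|>L)=2/(1+e^L)\le1/(4m)$, the event $\mathcal E:=\{\|N\|_{\ell_\infty}\le2\ve\}$ has probability at least $3/4$. For $x\in\R^m$, we have $x+N\le0$ exactly when $\tau_j\ge\tau_0e^{\beta x_j+U}$ for all $j\ge1$. Therefore
\begin{align*}
P(x+N\le0)=\E\exp\Bigl(-\tau_0\sum_{j=1}^me^{\beta x_j+U}\Bigr)
&=\frac1L\int_0^L\frac{ds}{1+\sum_je^{\beta x_j+s}}\\
&=1-\frac{F(\beta x+L)-F(\beta x)}{L}.
\end{align*}
Put $G(y):=P(S\le y)-P(Z\le y)$. Taking $x=S-y$ and $x=Z-y$ above shows that $|\E G(y-N)|\le2a/L$ for every $y$. On $\mathcal E$, the monotonicity of distribution functions and \eqref{eq:anti} give
\[
G(y-2\ve-N)-4\theta\ve\le G(y)\le G(y+2\ve-N)+4\theta\ve.
\]
Off $\mathcal E$, the same inequalities hold with $2\varrho$ in place of $4\theta\ve$. Taking expectations, we get $|G(y)|\le2a/L+4\theta\ve+\varrho/2$. The supremum over $y$ gives the claim.
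\end{proof}

\subsection{A trapezoid inequality}

For $x\in\R^m$ set $x_0:=0$ and $p_j(x):=e^{x_j-F(x)}$, $j=0,\dots,m$. Then $p(x)$ is a probability distribution on $\{0,\dots,m\}$, and for $j,k\ge1$,
\begin{equation}\label{eq:deriv}
\partial_jF=p_j,\qquad\partial_{jk}F=p_j1_{\{j=k\}}-p_jp_k.
\end{equation}
In particular $\sum_{j,k}|\partial_{jk}F|\le2$.

\begin{lemma}\label{lem:trap}
For all $x,x'\in\R^m$, with $w:=x-x'$,
\[
\Bigl|w^\top\{\nabla F(x)-\nabla F(x')\}-\frac12w^\top\{\nabla^2F(x)+\nabla^2F(x')\}w\Bigr|
\le\sum_{j=1}^m\{p_j(x)+p_j(x')\}w_j^4.
\]
\end{lemma}

\begin{proof}
Let $I$ and $J$ be independent indices with laws $p:=p(x)$ and $p':=p(x')$, and put $\Gamma:=w_I-w_J$, where $w_0=0$. By \eqref{eq:deriv}, the left side equals $|\E\Gamma-\frac12\Var\Gamma|$.

Write $\gamma_{jk}:=w_j-w_k$. Since $p_jp_k'=e^{\gamma_{jk}}p_kp_j'$, we have
\[
p_jp'_k-p_kp'_j=(p_jp'_k+p_kp'_j)\tanh(\gamma_{jk}/2).
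\]
Multiplying by $\gamma_{jk}/2$ and summing over $0\le j,k\le m$ gives
\begin{equation}\label{eq:tanh}
\E\Gamma=\E[\Gamma\tanh(\Gamma/2)].
\end{equation}
For $s\ge0$ we have $0\le\tanh s\le s$ and $s-\tanh s\le s^3/3$. Hence \eqref{eq:tanh} yields
\[
0\le\tfrac12\E\Gamma^2-\E\Gamma\le\tfrac1{24}\E\Gamma^4
\qquad\text{and}\qquad
(\E\Gamma)^2\le\bigl(\tfrac12\E\Gamma^2\bigr)^2\le\tfrac14\E\Gamma^4.
\]
Thus $\frac12\Var\Gamma-\E\Gamma=(\frac12\E\Gamma^2-\E\Gamma)-\frac12(\E\Gamma)^2$ is the difference of two numbers in $[0,\frac18\E\Gamma^4]$. Finally, $\frac18\Gamma^4\le w_I^4+w_J^4$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fund}}

We claim that for every $z\in\R^m$,
\begin{equation}\label{eq:compare}
|\E F(S+z)-\E F(Z+z)|\le\Delta_1+\Delta_2/4.
\end{equation}
Applied to $\beta\xi_i$ and $\beta Z$, this gives $a\le\beta^2\Delta_1+\beta^4\Delta_2/4$ in Lemma \ref{lem:smooth}, and Lemma \ref{lem:fund} follows.

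To prove \eqref{eq:compare}, let $W:=\sqrt t\,S+\sqrt{1-t}\,Z+z$ and $\varphi(t):=\E F(W)$ for $t\in[0,1]$. As $\nabla F$ and $\nabla^2F$ are bounded, $\varphi$ is continuous, and Gaussian integration by parts gives, for $0<t<1$,
\begin{equation}\label{eq:phi}
2\varphi'(t)=\frac1{\sqrt t}\sum_{i=1}^n\E[\xi_i^\top\nabla F(W)]-\E\langle\mathfrak C,\nabla^2F(W)\rangle.
\end{equation}
Put $W^{(i)}:=W-\sqrt t\,\eta_i$. Exchanging $\xi_i$ and $\xi_i'$ shows that $(W,W^{(i)},\eta_i)$ has the same law as $(W^{(i)},W,-\eta_i)$. Also, $\xi_i'$ is centered and independent of $W$. Hence
\[
\E[\xi_i^\top\nabla F(W)]=\E[\eta_i^\top\nabla F(W)]=\frac12\E\bigl[\eta_i^\top\{\nabla F(W)-\nabla F(W^{(i)})\}\bigr].
\]
Apply Lemma \ref{lem:trap} with $x=W$, $x'=W^{(i)}$ and $w=\sqrt t\,\eta_i$, take expectations and divide by $2t$. By the same symmetry, the Hessian terms at the two endpoints have equal expectations, and so do the two remainder terms. We obtain
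\[
\Bigl|\frac1{\sqrt t}\E[\xi_i^\top\nabla F(W)]-\frac12\E[\eta_i^\top\nabla^2F(W)\eta_i]\Bigr|\le t\,\E\sum_{j=1}^mp_j(W)\eta_{ij}^4.
\]
Summing over $i$ and inserting the result into \eqref{eq:phi}, we find
\[
2|\varphi'(t)|\le\E\Bigl|\Bigl\langle\frac12\sum_{i=1}^n\eta_i\eta_i^\top-\mathfrak C,\nabla^2F(W)\Bigr\rangle\Bigr|
+t\,\E\sum_{j=1}^mp_j(W)\sum_{i=1}^n\eta_{ij}^4\le2\Delta_1+t\Delta_2,
\]
because $\sum_{j,k}|\partial_{jk}F|\le2$ and $\sum_jp_j\le1$. Integration over $t$ gives \eqref{eq:compare}.\qed

\section{Proofs for Section \ref{sec:main}}\label{sec:proofs}

\subsection{Preliminary lemmas}

The first lemma is the usual maximal form of Bernstein's inequality.

\begin{lemma}\label{lem:max}
Let $\zeta_1,\dots,\zeta_n$ be independent random vectors in $\R^M$, and let $K,v>0$. Suppose that $|\zeta_{ij}|\le K$ and $\sum_i\E\zeta_{ij}^2\le v$ for all $i$ and $j$. Then, with $\ell:=\log(2M)$,
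\[
\E\max_j\Bigl|\sum_{i=1}^n(\zeta_{ij}-\E\zeta_{ij})\Bigr|\le2\sqrt{v\ell}+K\ell.
\]
\end{lemma}

\begin{proof}
Let $0<\lambda\le1/K$. Since $e^s\le1+s+s^2$ for $|s|\le1$, we have $\E\exp\{\pm\lambda\sum_i(\zeta_{ij}-\E\zeta_{ij})\}\le e^{\lambda^2v}$. Summing over $j$ and both signs, and using Jensen's inequality, we bound the left side by $\ell/\lambda+\lambda v$. Take $1/\lambda=K+\sqrt{v/\ell}$.
\end{proof}

Both parts of the theorem are special cases of the next lemma. For a level $\kappa>0$, put
\[
\wh X_{ij}:=X_{ij}1_{\{|X_{ij}|>\kappa\}},\qquad
T:=\max_j\sum_{i=1}^n\E\wh X_{ij}^2,\qquad
R:=\max_j\sum_{i=1}^n|\wh X_{ij}|.
\]

\begin{lemma}\label{lem:trunc}
Suppose that $\Theta_X<\infty$ and $\max_jn^{-1}\sum_i\E X_{ij}^4\le B_n^2$. Then, for every $\kappa>0$,
\[
\rho_n(\Are)\lesssim\Theta_X^{2/3}\delta^{1/3},\qquad\text{where}\quad
\delta:=\sqrt{\delta_{n,1}}+\frac{\kappa^2(\log d)^2+T\log d+\E R^2}{n}.
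\]
\end{lemma}

\begin{proof}
Replace each $X_i$ by $(X_i,-X_i)\in\R^m$, where $m=2d$, and keep the same notation. This preserves $T$, $R$ and the fourth moment bound, and we have $L\lesssim\log d$. Hyperrectangles become orthants, so it suffices to bound $|P(S_n^X\le y)-P(Z\le y)|$ for $y\in\R^m$, where $Z:=(Z_n^X,-Z_n^X)$. Infinite endpoints are handled by a monotone limit. If $Z\le y+u$ holds but $Z\le y$ fails, then the maximum of $Z_j-y_j$ over one of the two blocks of $d$ coordinates lies in $(0,u]$. Each block has the law of $Z_n^X$, so \eqref{eq:anti} holds with $\theta=2\Theta_X$.

We apply Lemma \ref{lem:fund} to $\xi_i:=n^{-1/2}(Y_i-\E Y_i)$, where $Y_i:=X_i-\wh X_i$. Here
\[
|\eta_{ij}|\le b:=2\kappa/\sqrt n,\qquad\sum_i\E\eta_{ij}^4\le v:=16B_n^2/n.
\]
Since $|X_{ij}X_{ik}-Y_{ij}Y_{ik}|\le\wh X_{ij}^2+\wh X_{ik}^2$ and $\E Y_i=-\E\wh X_i$,
\[
\Bigl|\frac12\sum_i\E\eta_{ij}\eta_{ik}-\mathfrak C_{jk}\Bigr|
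=\frac1n\Bigl|\sum_i\{\Cov(Y_{ij},Y_{ik})-\E X_{ij}X_{ik}\}\Bigr|\le\frac{3T}n.
\]
Moreover, $\sum_i\E\eta_{ij}^2\eta_{ik}^2\le v$ and $\sum_i\E\eta_{ij}^8\le b^4v$. So Lemma \ref{lem:max}, applied to the variables $\eta_{ij}\eta_{ik}$ and then to the variables $\eta_{ij}^4$, gives
\[
\Delta_1\lesssim\sqrt{vL}+b^2L+T/n,\qquad
\Delta_2\lesssim v+\sqrt{b^4vL}+b^4L\lesssim v+b^4L.
\]
Hence $L\Delta_1\lesssim\delta$ and $L^3\Delta_2\lesssim\delta^2$. By Lemma \ref{lem:fund}, $\varrho\lesssim\Theta_X\ve+\delta/\ve^2+\delta^2/\ve^4$ for every $\ve>0$.

It remains to pass from $S$ to $S_n^X$. We have $\|S_n^X-S\|_{\ell_\infty}\le(R+\E R)/\sqrt n$. By Markov's inequality, this norm exceeds $\ve$ with probability at most $4\delta/\ve^2$. Outside that event, $\{S\le y-\ve\}\subset\{S_n^X\le y\}\subset\{S\le y+\ve\}$. Together with \eqref{eq:anti}, this yields
\[
\rho_n(\Are)\le\varrho+\theta\ve+\frac{4\delta}{\ve^2}\lesssim\Theta_X\ve+\frac{\delta}{\ve^2}+\frac{\delta^2}{\ve^4}.
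\]
The choice $\ve=(\delta/\Theta_X)^{1/3}$ turns the right side into $2r+r^2$ with $r:=\Theta_X^{2/3}\delta^{1/3}$. Since $\rho_n(\Are)\le1$, we conclude that $\rho_n(\Are)\lesssim r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a)}

Take $\kappa:=2B_n\log n$ and put $V_{ij}:=|\wh X_{ij}|/(2B_n)$. Then
\[
\E e^{V_{ij}}\le1+e^{-\kappa/(2B_n)}\E e^{|X_{ij}|/B_n}\le1+2/n.
\]
As $s^2\le2(e^s-1)$ for $s\ge0$, we get $\E V_{ij}^2\le4/n$, and so $T\le16B_n^2$. By independence, we also have $\E e^{R/(2B_n)}\le d(1+2/n)^n\le e^2d$. Thus $P(R/(2B_n)>2+\log d+s)\le e^{-s}$ for all $s\ge0$, which gives $\E R^2\lesssim B_n^2(\log d)^2$. Consequently $\delta\lesssim\sqrt{\delta_{n,1}}+\delta_{n,2}$, and Lemma \ref{lem:trunc} gives the result.\qed

\subsection{Proof of Theorem \ref{thm:main}(b)}

Take $\kappa:=D_n(n/\log d)^{1/q}$ and put $H_i:=\|\wh X_i\|_{\ell_\infty}$. Each $H_i$ is either zero or larger than $\kappa$, so
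\[
\sum_{i=1}^n\E H_i^s\le nD_n^q\kappa^{s-q}=\kappa^s\log d,\qquad s=1,2.
\]
Hence $T\le\kappa^2\log d$. Since $R\le\sum_iH_i$ and the $H_i$ are independent,
\[
\E R^2\le\sum_i\E H_i^2+\Bigl(\sum_i\E H_i\Bigr)^2\le2\kappa^2(\log d)^2.
\]
As $\kappa^2(\log d)^2/n=\delta_{n,2}(q)$, we obtain $\delta\le\sqrt{\delta_{n,1}}+4\delta_{n,2}(q)$, and Lemma \ref{lem:trunc} gives the result.\qed

\end{document}
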